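\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mm}{\mathcal M}
\newcommand{\ol}{\overline}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Bt}{\widetilde B}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\core}{core}

\title{Faithful flatness over Hopf subalgebras can be tested\\ near the trivial comodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

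\begin{document}
\maketitle

\begin{abstract}
Let $A\le H$ be Hopf algebras with bijective antipode. Let $K\le H$ be a co-Frobenius or weakly finite Hopf subalgebra containing the coefficients of all composition factors of the injective envelope of the trivial comodule. We prove that $H$ is faithfully flat over $A$ if and only if $K$ is faithfully flat over $A\cap K$. The case $K=k$ contains Chirvasitu's theorem on cosemisimple Hopf algebras. It follows that $H$ is faithfully flat over every such $A$ when $K$ can be chosen cosemisimple, finite dimensional or commutative. In particular, a Hopf algebra whose coradical is a Hopf subalgebra is faithfully flat over all its Hopf subalgebras. We also show that the same is true of weakly finite co-Frobenius Hopf algebras.
\end{abstract}

\noindent{\em Keywords: faithfully flat, Hopf subalgebra, injective envelope, dual Chevalley property, co-Frobenius Hopf algebra, weakly finite ring}

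\tableofcontents

\section*{Introduction}

Whether a Hopf algebra $H$ over a field $k$ is faithfully flat over a Hopf subalgebra $A$ is a question that goes back to Takeuchi, who answered it affirmatively for commutative and for cocommutative $H$ (\cite[Theorem 3.1]{Ta72}). The answer is also positive when $H$ is pointed or $A$ contains the coradical (\cite{Ra}), and when $H$ is finite dimensional (\cite{NZ}). It is negative in general (\cite{Sch}), even if both antipodes are bijective (\cite[Theorem 0.1]{Sk25b}).

Most of the later positive results are due to Skryabin and rest on ring-theoretic finiteness conditions. A weakly finite $H$ is free over its finite dimensional Hopf subalgebras (\cite{Sk07}). A residually finite dimensional Noetherian $H$ is faithfully flat over its Noetherian Hopf subalgebras (\cite[Theorem 4.5]{Sk21}). Every $H$ is faithfully flat over a semiprime Noetherian $A$ of finite global dimension (\cite[Theorem 0.2]{Sk25b}).

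Chirvasitu's theorem \cite[Theorem 2.1]{Ch} is of a different nature: a cosemisimple $H$ is faithfully flat over every Hopf subalgebra, with no assumption on the algebra structure. The reason is that $A$ is then a direct summand of $H$ as an $A$-bimodule (see also \cite{Bi}). If only the coradical of $H$ is assumed to be a Hopf subalgebra (the \emph{dual Chevalley property}), the conclusion is obtained in \cite[Corollary 2.4]{Ch} for cosemisimple $A$.

Cosemisimplicity says that the injective envelope $E(k)$ of the trivial comodule is $k$ itself. Our aim is to show that $E(k)$ governs faithful flatness much more generally. Call a Hopf subalgebra $K\le H$ \emph{open} if all composition factors of $E(k)$ are $K$-comodules. Assuming bijective antipodes, we prove that
\[
 H\text{ is faithfully flat over }A\iff K\text{ is faithfully flat over }A\cap K
\]
whenever the open Hopf subalgebra $K$ is co-Frobenius, is weakly finite, or contains the coradical (Theorem \ref{th.main}). Nothing further is required of $H$ or $A$. Thus $H$ is faithfully flat over all $A$ as soon as it has an open Hopf subalgebra which is cosemisimple, finite dimensional or commutative. This one statement includes the cosemisimple, pointed, finite dimensional and commutative cases (the last two are used in its proof), and it removes the restriction on $A$ from \cite[Corollary 2.4]{Ch}.

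Open Hopf subalgebras are related to the link-indecomposable component of the unit, studied by Montgomery \cite{Mo95} for pointed Hopf algebras and by Li \cite{Li} under the dual Chevalley property. Flatness over that component is established in those papers, and flatness over the ``coradically replete'' Hopf subalgebras in \cite[Theorem 5.17]{CK}. These results concern special subalgebras, whereas our $A$ is arbitrary. The main new step is that the smallest open Hopf subalgebra, once closed up under extensions of comodules, permutes with $A$.

The paper is organized as follows. Section \ref{se.prelim} recalls the standard flatness criteria and introduces open Hopf subalgebras. Section \ref{se.main} contains the main theorem and its first consequences. In Section \ref{se.cofrob} we turn to co-Frobenius Hopf algebras, those for which $E(k)$ is finite dimensional. One would like to know that all of them are faithfully flat over their Hopf subalgebras. We do not settle this in full. We prove it for the weakly finite ones (Theorem \ref{th.cofrob}), and then show that weak finiteness is needed only for one canonical Hopf subalgebra, which is trivial in the cosemisimple case (Corollary \ref{cor.iterate}).

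\section{Preliminaries}\label{se.prelim}

The ground field $k$ is arbitrary. Our general references are \cite{Mo,DNR}, and we use Sweedler notation $\Delta(h)=h_1\otimes h_2$ and $v\mapsto v_0\otimes v_1$. \emph{All Hopf algebras, including Hopf subalgebras, are assumed to have bijective antipode $S$.} Remark \ref{re.antipode} describes situations in which this is automatic.

Comodules are right comodules unless stated otherwise. The category of $C$-comodules is $\Mm^C$, and $\Mm^C_f$ consists of the finite dimensional ones. A \emph{composition factor} is a simple subquotient. For a subcoalgebra $D\le H$ and $X\in\Mm^H$, we write $X_D$ for the largest subcomodule of $X$ which is a $D$-comodule. The injective envelope of $X$ is $E(X)=E_H(X)$.

Each $V\in\Mm^H_f$ has duals $V^*$ and ${}^*V$, with $({}^*V)^*\cong V$ and
\begin{equation}\label{eq.adj}
 \Hom(V^*\otimes X,Y)\cong\Hom(X,V\otimes Y),\qquad
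 \Hom(X\otimes V,Y)\cong\Hom(X,Y\otimes V^*).
\end{equation}
So tensoring with $V$ preserves injectives, and $E(V)$ embeds in both $V\otimes E(k)$ and $E(k)\otimes V$.

\subsection{Hopf modules and flatness}

Let $A\le H$ be a Hopf subalgebra and $A^+=A\cap\ker\varepsilon$. Let $h\mapsto\ol h$ be the projection onto the left $H$-module coalgebra $C=H/HA^+$. We regard $H$-comodules as $C$-comodules through this map, and write $k$ for the trivial $C$-comodule $k\ol1$. The left and right coinvariants of $H$ are denoted by ${}^{\co C}H$ and $H^{\co C}$. The category $\Mm^H_A$ consists of the right $A$-modules in $\Mm^H$, and ${}_A\Mm^H$ of the left ones. There are adjoint functors
\[
 \Phi:\Mm^H_A\to\Mm^C,\quad M\mapsto M/MA^+,\qquad\qquad
 \Psi:\Mm^C\to\Mm^H_A,\quad L\mapsto L\mathbin{\Box}_CH.
\]
Moreover, $\Hom^H(V,\Psi L)\cong\Hom^C(V,L)$ for $V\in\Mm^H$. One can tensor objects of $\Mm^H_A$ and of $\Mm^C$ on the left with $H$-comodules. The functor $\Phi$ commutes with this operation, $\Phi(A)=k$, and the first adjunction in \eqref{eq.adj} holds in both categories.

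The next statement collects \cite[Theorems 1 and 2]{Ta79}, \cite[Theorem 4]{Doi} and \cite[Theorem 2.1]{MW}. For the form given here see \cite[Theorem 1.7]{Sk25a} and \cite[Lemmas 1.1 and 1.2]{Sk25b}.

\begin{theorem}\label{th.criteria}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $H$ is flat as a left, or as a right, $A$-module.
\item[(b)] $H$ is left and right faithfully flat over $A$.
\item[(c)] $H$ is a projective right $A$-module.
\item[(d)] All objects of $\Mm^H_A$ are projective over $A$.
\item[(e)] $A={}^{\co C}H$, and $H$ is a faithfully coflat left $C$-comodule.
\end{enumerate}
When they hold, $\Phi$ and $\Psi$ are inverse equivalences, $A=H^{\co C}$, and $H$ is an injective right $C$-comodule.
\end{theorem}

We may therefore simply say that $H$ is \emph{flat} over $A$. The property is transitive and is unaffected by passing to $A^{\op}\le H^{\op}$. If $H$ is flat over $A$ and $A\le K\le H$, then $K$ is flat over $A$ by (c) and (d), because $K\in\Mm^H_A$. We will use two known sufficient conditions:
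\begin{itemize}
\item $H$ is flat over $A$ if $A$ contains the coradical of $H$ (\cite[Corollary 1]{Ra});
\item $H$ is flat over $A$ if $A$ is an $A$-bimodule summand of $H$ (\cite[Propositions 1.4 and 1.6]{Ch}, \cite[Theorem 1.1]{Bi}).
\end{itemize}

\subsection{Two finiteness conditions}

A Hopf algebra is \emph{co-Frobenius} if it has a nonzero integral, or equivalently if $E(k)$ is finite dimensional (\cite[Chapter 5]{DNR}). A ring $R$ is \emph{weakly finite} if an isomorphism of right modules $R^n\cong R^n\oplus Q$ forces $Q=0$. Equivalently, one-sided invertible square matrices over $R$ are invertible. Commutative, one-sided Noetherian and residually finite dimensional algebras are weakly finite. Both conditions pass to Hopf subalgebras and to opposite Hopf algebras.

\begin{remark}\label{re.antipode}
Drop the convention on antipodes for a moment, and suppose that the coradical of $H$ lies in a co-Frobenius Hopf subalgebra $K$. For any Hopf subalgebra $A$, the intersection $A\cap K$ is co-Frobenius and hence has bijective antipode (\cite[Chapter 5]{DNR}). It also contains the coradical of $A$. By \cite[Lemma 5.2.10]{Mo} the identity is then convolution invertible in $\Hom(A^{\mathrm{cop}},A)$, so the antipode of $A$ is bijective. Thus the convention is no restriction when $H$ is co-Frobenius or has the dual Chevalley property.
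\end{remark}

\subsection{Open Hopf subalgebras}

\begin{definition}
A Hopf subalgebra $K\le H$ is \emph{open} if every composition factor of $E_H(k)$ is a $K$-comodule. The smallest open Hopf subalgebra is the \emph{core} of $H$, written $\core(H)$.
\end{definition}

As an algebra, the core is generated by the coefficient coalgebras of these composition factors and their images under $S^n$, $n\in\mathbb Z$. Every Hopf subalgebra containing the coradical is open, and so is $k$ when $H$ is cosemisimple. If $K$ is open in $H$ and $A\le H$, then $A\cap K$ is open in $A$, since $E_A(k)$ embeds in $E_H(k)$.

Let $\Kt$ be the largest subcoalgebra of $H$ whose coradical lies in $K$. Its comodules are those whose composition factors are all $K$-comodules. This class is closed under tensor products and duals, so $\Kt$ is a Hopf subalgebra. The proof of the following result is the splitting argument of \cite{Ch}, used as in \cite[Proposition 5.16 and Theorem 5.17]{CK}.

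\begin{proposition}\label{pr.open}
Let $K\le H$ be open.
\begin{enumerate}
\item[(a)] Every $X\in\Mm^H$ decomposes functorially as $X_{\Kt}\oplus X'$, where no composition factor of $X'$ is a $K$-comodule. For $V\in\Mm^{\Kt}$ we have $(V\otimes X)'=V\otimes X'$ and $(X\otimes V)'=X'\otimes V$.
\item[(b)] $H$ is flat over $\Kt$ and over $K$.
\item[(c)] In ${}_{\Kt}\Mm^H$ every subobject is a direct summand.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $U,T$ be simple $H$-comodules, with $U\in\Mm^K$ and $T\notin\Mm^K$. Since $E(U)\le U\otimes E(k)$ is a $\Kt$-comodule, $\mathrm{Ext}^1(T,U)=0$. Applying this to the duals gives $\mathrm{Ext}^1(U,T)=0$. The decomposition follows. For the last assertion we may take $V$ finite dimensional. By \eqref{eq.adj}, no nonzero map goes from a $\Kt$-comodule to $V\otimes X'$ or to $X'\otimes V$.

(b) By (a), the projection $p:H\to\Kt$ along $H'$ is a colinear $\Kt$-bimodule map, so $H$ is flat over $\Kt$. In turn $\Kt$ is flat over $K$, which contains its coradical.

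(c) An inclusion $X\le Y$ in ${}_{\Kt}\Mm^H$ induces an inclusion $H\otimes_{\Kt}X\le H\otimes_{\Kt}Y$ in ${}_H\Mm^H$. The latter has a retraction $r$, by the fundamental theorem of Hopf modules. Then $y\mapsto(p\otimes\id)r(1\otimes y)$ is a retraction $Y\to X$ in ${}_{\Kt}\Mm^H$.
\end{proof}

\section{Main results}\label{se.main}

\begin{theorem}\label{th.main}
Let $K$ be an open Hopf subalgebra of $H$ which satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $K$ contains the coradical of $H$;
\item[(ii)] $K$ is co-Frobenius;
\item[(iii)] $K$ is weakly finite.
\end{enumerate}
Then $H$ is faithfully flat over a Hopf subalgebra $A$ if and only if $K$ is faithfully flat over $A\cap K$.
\end{theorem}
\begin{proof}
Put $B=A\cap K$. Necessity holds for any open $K$. Indeed, $B$ is open in $A$, so $A$ is flat over $B$ by Proposition \ref{pr.open}. If $H$ is flat over $A$, then it is flat over $B$, and hence so is $K$.

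Conversely, suppose that $K$ is flat over $B$. Case (i) is Proposition \ref{pr.corad} below. In the other two cases we may replace $K$ by $\core(H)$. The core inherits (ii) or (iii), and it is open in $K$, so by the previous paragraph it is flat over its intersection with $A$.

Propositions \ref{pr.product} and \ref{pr.permute} below then show that $\Kt A$ is a Hopf subalgebra of $H$ and a projective right $A$-module. It contains $K$, so it is open. Thus $H$ is flat over $\Kt A$, which is flat over $A$.
\end{proof}

Before supplying the three propositions we record some consequences.

\begin{corollary}\label{cor.classes}
Suppose that the composition factors of $E_H(k)$ are comodules over a Hopf subalgebra $K$ which is cosemisimple, finite dimensional or commutative. Then $H$ is faithfully flat over all its Hopf subalgebras. This applies in particular when those composition factors are one-dimensional.
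\end{corollary}
\begin{proof}
Such a $K$ satisfies (ii) or (iii), and it is flat over its Hopf subalgebras by \cite{Ch}, \cite{NZ} or \cite{Ta72} respectively. For the last sentence, take for $K$ the span of the grouplike elements.
\end{proof}

In view of Remark \ref{re.antipode}, the next statement needs no assumption on antipodes. Recall from \cite{AC} that the \emph{Hopf coradical} of $H$ is the subalgebra generated by the coradical.

\begin{corollary}\label{cor.chevalley}
A Hopf algebra whose coradical is a Hopf subalgebra is faithfully flat over all its Hopf subalgebras. So is one whose Hopf coradical is a finite dimensional Hopf subalgebra.\qed
\end{corollary}

\begin{remark}
An open Hopf subalgebra can be much smaller than the Hopf coradical. For instance, let a finite group $G$ act by automorphisms on a cosemisimple Hopf algebra $F$. Let $H$ be the smash coproduct of $F$ with the function algebra $k^G$, so that $H$-comodules are $G$-equivariant $F$-comodules. Splitting off the $F$-coinvariants shows that $E(k)$ is a $k^G$-comodule. Hence $k^G$ is open and Corollary \ref{cor.classes} applies. When $\operatorname{char}k$ divides $|G|$, such an $H$ need not have the dual Chevalley property: take for $G$ a $p$-group acting nontrivially on a free group, and for $F$ the group algebra of the latter.
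\end{remark}

\subsection{Hopf subalgebras containing the coradical}

\begin{proposition}\label{pr.corad}
Let $K,A\le H$ be Hopf subalgebras, with $K$ containing the coradical of $H$. If $K$ is flat over $B=A\cap K$, then $H$ is flat over $A$.
\end{proposition}
\begin{proof}
Since $B$ contains the coradical of $A$, both $B\le A$ and $K\le H$ are flat. Consider the coalgebras $D=A/B^+A$ and $D'=H/K^+H$. The coradical of $A$ maps to $k\ol1$, so $D$ is connected (\cite[Corollary 5.3.5]{Mo}). By Theorem \ref{th.criteria} for the opposite algebras, $A$ is an injective $D$-comodule, $A^{\co D}=B$ and $H^{\co D'}=K$.

We claim that $D\to D'$ is injective. It is enough to test this on primitive elements (\cite[Lemma 5.3.3]{Mo}), so let $d\in D$ be a primitive element of the kernel. By injectivity of $A$, the map $\ol1\mapsto1$ extends to a colinear map $k\ol1+kd\to A$. The image $a$ of $d$ satisfies
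\[
 a_1\otimes\ol{a_2}=a\otimes\ol1+1\otimes d\quad\text{in }A\otimes D.
\]
Passing to $D'$ we find $a\in A\cap H^{\co D'}=B$. The displayed equation then gives $d=0$.

Now let $0\ne X\in\Mm^H_A$ and put $Y=X_K$. This is an object of $\Mm^K_B$, so it is projective over $B$. It is nonzero, as it contains the socle of $X$. The coaction $y\otimes a\mapsto y\otimes a_1\otimes\ol{a_2}$ makes $Y\otimes_BA$ into a $D$-comodule. Its coinvariants are $Y\otimes_BA^{\co D}=Y$, because $Y$ is flat over $B$.

The multiplication $Y\otimes_BA\to X$ is $D'$-colinear. By the claim, its kernel is a $D$-subcomodule. That kernel contains no nonzero coinvariants and $D$ is connected, so it vanishes. Thus $YA\cong Y\otimes_BA$ is a nonzero $A$-projective subobject of $X$.

By transfinite induction, $H\in\Mm^H_A$ is the union of a continuous well-ordered chain of subobjects, starting at $0$, with $A$-projective successive quotients. Hence $H$ is projective over $A$.
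\end{proof}

\subsection{Isolating the trivial comodule}

Conditions (ii) and (iii) enter the proof of Theorem \ref{th.main} through Proposition \ref{pr.isolate} below. The weakly finite case needs two lemmas, which will be used again in Section \ref{se.cofrob}.

For $V\in\Mm^K_f$, let $\theta\in\End(V)\otimes K$ be the automorphism
\[
 \theta(v\otimes x)=v_0\otimes v_1x
\]
of the free right $K$-module $V\otimes K$. Its inverse is $v\otimes x\mapsto v_0\otimes S(v_1)x$. The algebra map $\delta(f)=\theta(f\otimes1)\theta^{-1}$ is the usual coaction on $\End(V)\cong V\otimes V^*$. We call a subspace $I\le\End(V)$ \emph{costable} if $\delta(I)\le I\otimes K$. In that case $IV$ is a subcomodule of $V$.

The use of weak finiteness to compare ranks in the next proof follows an idea of Skryabin \cite{Sk07}.

\begin{lemma}\label{le.simple}
Let $K$ be weakly finite, $V$ a simple $K$-comodule and $F\le\End(V)$ a costable unital subalgebra. Then $0$ and $F$ are the only costable ideals of $F$.
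\end{lemma}
\begin{proof}
Suppose that $I$ is a costable ideal with $0\ne I\ne F$. Then $IV=V$ by simplicity. Let $\mathcal T$ be the class of simple $F$-modules annihilated by $I$. Lifting a central idempotent modulo the Jacobson radical, choose an idempotent $e\in F$ which acts as $1$ on the members of $\mathcal T$ and as $0$ on all other simple modules. Then $e\ne0$. Also $1-e\in I$, since its image in $F/I$ is an idempotent in the radical.

For a finite dimensional $F$-module $L$ put $P(L)=\delta(e)(L\otimes K)$. This is an exact functor with values in projective right $K$-modules. So $P(V)$ is the direct sum of the $P(L)$, where $L$ runs over the composition factors of the $F$-module $V$, counted with multiplicity.

If $L\in\mathcal T$, then $\delta(1-e)\in I\otimes K$ annihilates $L\otimes K$, so $P(L)\cong K^{\dim L}$. The factors in $\mathcal T$ therefore contribute $K^n$, where $n=\dim eV$. On the other hand $P(V)=\theta(eV\otimes K)\cong K^n$. Weak finiteness forces $P(L)=0$ for every composition factor $L\notin\mathcal T$.

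Put $V_1=FeV\ne0$. No composition factor of $V/V_1$ lies in $\mathcal T$, so $P(V/V_1)=0$. Consequently
\[
 \theta(V_1\otimes K)=\delta(F)\,\delta(e)(V\otimes K)\le V_1\otimes K .
\]
This says that $V_1$ is a subcomodule, so $V=FeV$. A simple quotient $L$ of the $F$-module $V$ then has $eL\ne0$, and hence $IL=0$. This contradicts $IV=V$.
\end{proof}

Let $B\le K$ be a Hopf subalgebra and $C=K/KB^+$. The formula
\[
 \ad(\ol h)=h_1S(h_3)\otimes\ol{h_2}
\]
defines a map $\ad:C\to K\otimes C$, because the right-hand side is multiplied by $\varepsilon(b)$ when $h$ is replaced with $hb$, $b\in B$.

\begin{lemma}\label{le.dichotomy}
Let $K$ be weakly finite, and let $C_1\le C$ be a subcoalgebra with $\ad(C_1)\le K\otimes C_1$. If a simple $K$-comodule $V$, viewed in $\Mm^C$, has a composition factor in $\Mm^{C_1}$, then $V$ is a $C_1$-comodule.
\end{lemma}
\begin{proof}
Let $F$ and $I$ be the images in $\End(V)$ of $C^*$ and of its ideal $C_1^\perp$. For $\xi\in C^*$ we have
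\[
 \delta(\xi)(v\otimes1)=v_0\otimes v_1S(v_3)\,\xi(\ol{v_2}).
\]
So for $\chi\in K^*$ the operator $(\id\otimes\chi)\delta(\xi)$ is the image of $(\chi\otimes\xi)\circ\ad\in C^*$. It follows that $F$ and $I$ are costable. The ideal $I$ annihilates a composition factor of $V$, so $I\ne F$. By Lemma \ref{le.simple}, $I=0$.
\end{proof}

\begin{proposition}\label{pr.isolate}
Let $K$ be co-Frobenius or weakly finite, and flat over a Hopf subalgebra $B$. Let $Y$ be a simple object of $\Mm^K_B$ and $U\in\Mm^B_f$. If $B$ is a composition factor of $U\otimes Y$ in $\Mm^K_B$, then $Y\cong B$.
\end{proposition}
\begin{proof}
Put $C=K/KB^+$ and apply the equivalence $\Phi$. We are given a simple $C$-comodule $L$ such that $k$ is a composition factor of $U\otimes L$, and we must show that $L\cong k$.

Suppose first that $K$ is co-Frobenius. As a summand of $K$, the finite dimensional comodule $E_K(k)$ is injective over $C$. So the injective envelope $J$ of $k$ in $\Mm^C$ is finite dimensional. The injective $C$-comodule ${}^*U\otimes J$ contains ${}^*U\otimes k\cong k^{\dim U}$, and hence contains $J^{\dim U}$. Comparing dimensions, we get ${}^*U\otimes J\cong J^{\dim U}$. Since
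\[
 0\ne\Hom^C(U\otimes L,J)\cong\Hom^C(L,{}^*U\otimes J),
\]
the simple comodule $L$ embeds in $J$. Thus $L\cong k$.

Now suppose that $K$ is weakly finite. Lemma \ref{le.dichotomy} for $C_1=k\ol1$, together with $K^{\co C}=B$, gives the following statement.
\begin{itemize}
\item[$(*)$] A simple $K$-comodule with a trivial composition factor over $C$ is a $B$-comodule.
\end{itemize}
Working with $K^{\op}$, we see that $(*)$ also holds for $C'=K/B^+K$ in place of $C$.

As $C$ is a quotient of $K$, we can realize $L$ as a composition factor over $C$ of a simple $K$-comodule $V$. Then $U\otimes V$ has a trivial composition factor over $C$. By $(*)$, one of its composition factors $U_1$ over $K$ is a $B$-comodule. So $U_1^*\otimes U\otimes V$ has $k$ as a composition factor over $K$. Over $C'$ this tensor product is a direct sum of copies of $V$. By $(*)$ for $C'$, the comodule $V$ lies in $\Mm^B$. It is therefore trivial over $C$, and $L\cong k$.
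\end{proof}

\subsection{Multiplying by the core}

Throughout this subsection $K\le H$ is open, $A\le H$ is a Hopf subalgebra, and $K$ is flat over $B=A\cap K$. We put $\Bt=A\cap\Kt$. The span of products $\Kt A$ is a subcoalgebra of $H$.

\begin{proposition}\label{pr.product}
The right $A$-module $\Kt A$ is projective. An $H$-comodule is a $\Kt A$-comodule as soon as its socle is.
\end{proposition}
\begin{proof}
Consider $Z=\Kt\otimes_{\Bt}A\in{}_{\Kt}\Mm^H$. We show that the multiplication $\mu:Z\to H$ is injective. It certainly is on $1\otimes A\cong A$.

Proposition \ref{pr.open}(a) gives $A=\Bt\oplus A'$ as left $\Bt$-modules and $H$-comodules, and shows that $Z_{\Kt}=\Kt\otimes_{\Bt}\Bt=\Kt$. In particular $\Hom^H(k,Z)$ is one-dimensional. Let $W\in\Mm^A_f$ have dimension $n$. The fundamental theorem of Hopf modules gives $A\otimes W^*\cong A^n$ in ${}_A\Mm^A$, whence $Z\otimes W^*\cong Z^n$. Therefore
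\[
 \dim\Hom^H(W,Z)=\dim\Hom^H(k,Z\otimes W^*)=n=\dim\Hom^H(W,A).
\]
So every colinear map $W\to Z$ takes values in $1\otimes A$. In other words, $Z_A=1\otimes A$.

By Proposition \ref{pr.open}(c) there is a projection $Z\to\ker\mu$ in ${}_{\Kt}\Mm^H$. It maps $1\otimes A$ into $Z_A\cap\ker\mu=0$. Since $1\otimes A$ generates $Z$ over $\Kt$, the projection is zero, and $\mu$ is injective.

Proposition \ref{pr.corad}, applied inside $\Kt$, shows that $\Kt$ is a projective right $\Bt$-module. Hence $\Kt A\cong Z$ is a projective right $A$-module.

Finally, Proposition \ref{pr.open}(c) makes $\Kt A$ a direct summand of $H$, and so an injective $H$-comodule. It thus contains a copy of $E(V)$ for every simple $\Kt A$-comodule $V$. Any comodule embeds in the injective envelope of its socle, and the last assertion follows.
\end{proof}

\begin{lemma}\label{le.envelope}
If $K$ is co-Frobenius or weakly finite, then $W\otimes E(k)$ is a $\Kt A$-comodule for every $W\in\Mm^A_f$.
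\end{lemma}
\begin{proof}
By Proposition \ref{pr.product} it suffices to treat a simple subcomodule $V\le W\otimes E(k)$. The corresponding map $W^*\otimes V\to E(k)$ is nonzero, so $k$ is a composition factor of $W^*\otimes V$.

We pass to the category $\Mm^H_B$. Since $H$ is flat over $K$, and hence over $B$, Theorem \ref{th.criteria} applies. It shows that $B$ is a simple object and that $T\otimes B$ has finite length for all $T\in\Mm^H_f$. Now $B$ is a composition factor of $W^*\otimes V\otimes B$. So $V\otimes B$ has a composition factor $X$ such that $B$ is a composition factor of $W^*\otimes X$.

By Proposition \ref{pr.open}(a), $(W^*\otimes X)_{\Kt}$ is a nonzero direct summand of $W^*\otimes X$ in $\Mm^H_B$. Let $Y$ be a simple quotient of it. Then $Y_K$ is a nonzero subobject of $Y$, so $Y\in\Mm^K_B$. The surjection $W^*\otimes X\to Y$ corresponds to an embedding $X\le W\otimes Y$. It follows that $B$ is a composition factor of
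\[
 (W^*\otimes W\otimes Y)_{\Kt}=(W^*\otimes W)_{\Kt}\otimes Y.
\]
The composition factors of $(W^*\otimes W)_{\Kt}$ are comodules over $A\cap K=B$. Proposition \ref{pr.isolate} therefore gives $Y\cong B$, and so $X\le W\otimes B$ is an $A$-comodule.

Returning to $\Mm^H$, we conclude that for some finite dimensional subcomodule $U\le B$ the comodule $V\otimes U$ has a composition factor $W_1\in\Mm^A$. Then
\[
 0\ne\Hom^H(V\otimes U,E(W_1))\cong\Hom^H(V,E(W_1)\otimes U^*).
\]
Thus $V$ embeds in $E(k)\otimes W_1\otimes U^*$, which is a $\Kt A$-comodule.
\end{proof}

\begin{proposition}\label{pr.permute}
Suppose in addition that $K=\core(H)$, and that $K$ is co-Frobenius or weakly finite. Then $\Kt A=A\Kt$, and this is a Hopf subalgebra of $H$.
\end{proposition}
\begin{proof}
Consider
\[
 N=\{x\in\Kt\mid Ax\le\Kt A\ \text{ and }\ xA\le A\Kt\}.
\]
This is a subalgebra. It is stable under $S^{\pm1}$, because these maps interchange $\Kt A$ and $A\Kt$. By Lemma \ref{le.envelope}, applied to $H$ and to $H^{\op}$, it contains the coefficient coalgebra of $E(k)$. Hence $K\le N$, and in particular $AK\le\Kt A$.

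It follows that for $W\in\Mm^A_f$ and $V\in\Mm^{\Kt}_f$ all composition factors of $W\otimes V$ are $\Kt A$-comodules. By Proposition \ref{pr.product}, so is $W\otimes V$ itself. Thus $A\Kt\le\Kt A$, and applying $S$ gives the reverse inclusion. The subcoalgebra $\Kt A$ is therefore a subalgebra on which $S$ is bijective.
\end{proof}

This completes the proof of Theorem \ref{th.main}.

\section{Co-Frobenius Hopf algebras}\label{se.cofrob}

For co-Frobenius $H$, Theorem \ref{th.main} applies to every open Hopf subalgebra. To exploit this we need a supply of co-Frobenius Hopf algebras for which flatness is known, and the next result provides one.

\begin{theorem}\label{th.cofrob}
A weakly finite co-Frobenius Hopf algebra is faithfully flat over all its Hopf subalgebras.
\end{theorem}

The proof verifies condition (e) of Theorem \ref{th.criteria}. Fix $A\le H$ and put $C=H/HA^+$. Neither of the two preparatory lemmas uses weak finiteness. The second half of the first one is a standard argument (compare \cite[Proposition 2.1]{Sk25a}).

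\begin{lemma}\label{le.coflat}
If $H$ is co-Frobenius, then $A$ is a direct summand of $H$ as a left $A$-module. Moreover, $H$ is a coflat left $C$-comodule and $A={}^{\co C}H$.
\end{lemma}
\begin{proof}
Recall from \cite[\S5.1]{Sw} that the rational part of the left $H^*$-module $H^*$ is a right Hopf module, with action $(f\leftharpoonup h)(x)=f(xS(h))$. A nonzero left integral $\lambda$ generates a Hopf submodule $\lambda\leftharpoonup H$.

The map $H\to A^*$, $h\mapsto(\lambda\leftharpoonup h)|_A$, is right $A$-linear. Its image is a rational left ideal of $A^*$ stable under $\leftharpoonup$, that is, a Hopf module over $A$. The image is nonzero, because $(\lambda\leftharpoonup h)(1)=\lambda(S(h))$. So it is a nonzero free $A$-module, and we obtain a right $A$-linear surjection $\varphi:H\to A$. If $\varphi(h)=1$, then $x\mapsto\varphi(hx)$ is a right $A$-linear retraction onto $A$. Conjugating it by $S$ gives a left $A$-linear retraction $q:H\to A$.

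The map
\[
 H\otimes_AH\to C\otimes H,\qquad x\otimes y\mapsto\ol{x_1}\otimes x_2y,
\]
is an isomorphism of left $C$-comodules, with inverse $\ol x\otimes y\mapsto x_1\otimes S(x_2)y$. The colinear map $H\to H\otimes_AH$, $x\mapsto x\otimes1$, is split by $x\otimes y\mapsto xq(y)$. So $H$ is a summand of a cofree left $C$-comodule, and hence coflat. If $x\in{}^{\co C}H$, the isomorphism shows that $x\otimes1=1\otimes x$ in $H\otimes_AH$. Thus $x=q(x)\in A$.
\end{proof}

When $\Psi$ is exact, the comodules it annihilates are closed under subquotients and direct sums. They are therefore the comodules over a subcoalgebra $C_1\le C$.

\begin{lemma}\label{le.kernel}
If $\Psi$ is exact, then $\ad(C_1)\le H\otimes C_1$.
\end{lemma}
\begin{proof}
Define mutually inverse automorphisms of $H\otimes C$ by
\[
 \tau(x\otimes\ol h)=h_1S(h_3)x\otimes\ol{h_2},\qquad
 \tau^{-1}(x\otimes\ol h)=h_3S^{-1}(h_1)x\otimes\ol{h_2}.
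\]
For $L\in\Mm^C$, the formula $l\otimes x\mapsto l_0\otimes\tau(x\otimes l_1)$ makes $L\otimes H$ into a $C$-comodule, which we denote by $L^\tau$. To see this, note that for an $H$-comodule $L$ it is the conjugate by $\theta$ of the coaction on the first tensorand. The formula is natural in $L$, and every $C$-comodule is a subquotient of an $H$-comodule.

We claim that $\Psi(L)=0$ implies $\Psi(L^\tau)=0$. Let $V\in\Mm^H$ and let $f:V\to L^\tau$ be $C$-colinear; we must show that $f=0$. Write $f(v)=f'(v)\otimes f''(v)$, with summation understood. After applying $\id\otimes\tau^{-1}$, colinearity reads
\[
 f'(v)_0\otimes f''(v)\otimes f'(v)_1
 =f'(v_0)\otimes v_3S^{-1}(v_1)f''(v_0)\otimes\ol{v_2}.
\]
Put $g(v)=f'(v_0)\otimes S^{-1}(v_1)f''(v_0)$. By the last equation, the coaction on the first tensorand sends $g(v)$ to
\[
 f'(v_0)\otimes S^{-1}(v_4)v_3S^{-1}(v_1)f''(v_0)\otimes\ol{v_2}
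 =g(v_0)\otimes\ol{v_1}.
\]
So $g$ is a $C$-colinear map from $V$ to a direct sum of copies of $L$. As $\Psi(L)=0$, it vanishes. Then $f(v)=(1\otimes v_1)g(v_0)=0$, which proves the claim.

In particular $C_1^\tau$ is a $C_1$-comodule. Apply its coaction to $c\otimes1$, with $c\in C_1$, and then apply $\varepsilon$ to the first tensorand. The result is $\tau(1\otimes c)=\ad(c)$, which therefore lies in $H\otimes C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.cofrob}]
By Lemma \ref{le.coflat} and Theorem \ref{th.criteria}, it remains to show that the exact functor $\Psi$ annihilates no simple $C$-comodule $L$. Suppose that $\Psi(L)=0$. Choose a simple $H$-comodule $V$ having $L$ as a composition factor over $C$. By Lemmas \ref{le.kernel} and \ref{le.dichotomy}, $V$ is a $C_1$-comodule, so $\Psi(V)=0$. This is impossible, since $\Hom^H(V,\Psi V)\cong\Hom^C(V,V)\ne0$.
\end{proof}

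\begin{remark}
The passage from a one-sided retraction $H\to A$ to faithful flatness is made in \cite[Theorem 9.3]{Sk26} for residually finite dimensional $H$ with an Artinian classical quotient ring, and there $A$ may be any right coideal subalgebra. The argument above treats only Hopf subalgebras, but needs only weak finiteness.
\end{remark}

We now combine the two theorems. For co-Frobenius $K$, put $K^{(0)}=K$ and $K^{(n+1)}=\core(K^{(n)})$. The finite dimensional comodules $E_{K^{(n)}}(k)$ form a descending chain, and each determines the next Hopf algebra in the sequence. So the sequence stabilizes, at a Hopf subalgebra $K^{(\infty)}$ which is equal to its own core.

\begin{corollary}\label{cor.iterate}
Let $K$ be an open co-Frobenius Hopf subalgebra of $H$; for instance, $H$ may be co-Frobenius and $K=H$. Then $H$ is faithfully flat over $A$ if and only if $K^{(\infty)}$ is faithfully flat over $A\cap K^{(\infty)}$. If $K^{(\infty)}$ is weakly finite, then $H$ is faithfully flat over all its Hopf subalgebras.
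\end{corollary}
\begin{proof}
Apply Theorem \ref{th.main}(ii) to each step of the finite chain $H\ge K\ge K^{(1)}\ge\dots\ge K^{(\infty)}$, and then Theorem \ref{th.cofrob}.
\end{proof}

\begin{remark}\label{re.monoidal}
Weak finiteness was used only through Lemma \ref{le.simple}. The conclusion of that lemma concerns subalgebras of $V\otimes V^*$ in the monoidal category $\Mm^K_f$, and it is inherited by Hopf subalgebras. So in Theorem \ref{th.main}(iii), Theorem \ref{th.cofrob} and Corollary \ref{cor.iterate} it suffices that the Hopf algebra in question have the same $k$-linear monoidal category of comodules, up to equivalence, as a weakly finite one. Cocycle deformations of weakly finite Hopf algebras are examples.
\end{remark}

\begin{remark}
By Corollary \ref{cor.iterate}, if some co-Frobenius Hopf algebra fails to be faithfully flat over a Hopf subalgebra, then there is one which fails in the same way and equals its own core. By Remark \ref{re.monoidal}, its comodule category is not that of any weakly finite Hopf algebra. We do not know whether such a Hopf algebra exists. A formal extension of Lemma \ref{le.simple} to all tensor categories should not be expected: the semisimple Delannoy category contains an algebra without nonzero nilpotent ideals which is not a product of simple algebras (\cite[Lemma 4.5]{CS}).
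\end{remark}

\end{document}
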